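\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{polyacarlson}{P\'olya--Carlson Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\nfix}{\mathsf{F}}

\title[The product formula by double counting]{The product formula for the zeta function of a group action by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miles expressed the dynamical zeta function of an action of a finitely generated group as a product over finite orbits. This note derives his formula in full generality from a single double count, with no use of block systems, normalizers, M\"obius inversion or Lambert series. His natural boundary theorem for full shifts is also given a short proof. An explicit family of subgroups replaces Shalev's classification theorem, and the integrality hypothesis turns out to be unnecessary.
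\end{abstract}
\maketitle

\section{Introduction}

The zeta function of Artin and Mazur~\cite{AM} records the periodic points of a transformation, and it factors as an Euler product over the closed orbits. Zeta functions with similar factorizations were found by Lind~\cite{Lind} for actions of~$\mathbb{Z}^d$, and by Kim, Lee and Park~\cite{KLP} for actions of the infinite dihedral group. Miles~\cite{Miles} extended both the definition and the product formula to all finitely generated groups. The purpose of this note is to give a simpler proof of that formula.

We use the notation of~\cite{Miles}. Throughout, $G$ is a finitely generated group, $\mathcal{L}_G$ is the set of its subgroups of finite index, and $[L]$ abbreviates $[G:L]$. The number $a_G(n)$ of subgroups of index~$n$ is finite, and hence so is $a_L(n)$ for each $L\in\mathcal{L}_G$. Given an action~$\alpha$ of~$G$ on a set~$X$, let $\nfix_\alpha(L)$ be the number of points fixed by every element of~$L$. When these numbers are finite, the \emph{dynamical zeta function} is the formal power series
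\[
\zeta_\alpha(z)=\exp\sum_{L\in\mathcal{L}_G}\frac{\nfix_\alpha(L)}{[L]}z^{[L]}.
\]
The exponents in the product formula are the rational numbers $b_L(n)$ determined by the identity of formal Dirichlet series
\begin{equation}\label{delta}
\Delta_L(s)=\sum_{n\geqslant 1}\frac{b_L(n)}{n^s}
=\frac{1}{\zeta(s+1)}\sum_{n\geqslant 1}\frac{a_L(n)}{n^{s+1}},
\end{equation}
in which $\zeta$ is the Riemann zeta function. The main theorem of~\cite{Miles} reads as follows.

\begin{theorem}[{Miles~\cite[Th.~1.1]{Miles}}]\label{product_theorem}
Suppose that $\alpha$ is an action of a finitely generated group~$G$ on a set~$X$, with $\nfix_\alpha(L)$ finite for every $L\in\mathcal{L}_G$. For each finite orbit~$Y$, let $L(Y)$ be the stabilizer of any one of its points. Then
\begin{equation}\label{product}
\zeta_\alpha(z)=\prod_{Y}\prod_{n\geqslant 1}(1-z^{|Y|n})^{-b_{L(Y)}(n)},
\end{equation}
the outer product being over the finite orbits. In particular, $\zeta_\alpha\in\mathbb{Z}[[z]]$ whenever all the series $\Delta_L$, $L\in\mathcal{L}_G$, have integer coefficients.
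\end{theorem}

The only earlier proof of the general formula known to us is the original one. There, each orbit is cut into blocks of points with a common stabilizer, and the size of a block is computed from the index of a normalizer. M\"obius inversion on~$\mathcal{L}_G$ then shows that the product is well defined~\cite[Lem.~2.3]{Miles}, and a sum over conjugacy classes of subgroups reduces the theorem to actions on one point~\cite[Lem.~3.1]{Miles}. That case is settled with a Lambert series and a differential equation.

We observe that $\log\zeta_\alpha$ is a sum over pairs $(x,L)$ with $L$ fixing~$x$, and sort the pairs by the point~$x$. All points of an orbit contribute equally, so there is no need to know which of them share a stabilizer. The sum that results is already the logarithm of~(\ref{product}). This is the familiar proof of the Euler product for one transformation, and our point is that it applies to a non-abelian group with no further apparatus.

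The other principal result of~\cite{Miles} concerns groups of polynomial subgroup growth (PSG groups), meaning those for which $a_G(n)$ is bounded by a polynomial in~$n$. We prove it in a stronger form.

\begin{theorem}\label{boundary_theorem}
Suppose that $G$ is a polycyclic-by-finite PSG group of Hirsch length at least~$2$, and let $\sigma(G)$ be its full shift over a non-empty finite alphabet~$\mathcal{A}$. Then $\zeta_{\sigma(G)}$ converges for $|z|<|\mathcal{A}|^{-1}$, and the circle $|z|=|\mathcal{A}|^{-1}$ is a natural boundary.
\end{theorem}

In~\cite[Th.~1.2]{Miles} it is assumed in addition that $\Delta_G$ has integer coefficients. The proof there combines the product formula, the P\'olya--Carlson theorem and Shalev's classification of groups with at most linear subgroup growth~\cite{Shalev}. Of these three ingredients we keep only the P\'olya--Carlson theorem. Following Bell, Miles and Ward~\cite[Lem.~1]{BMW}, we work with the logarithmic derivative, whose coefficients are always integers.

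Section~\ref{orbit_section} records two preliminary facts, and Section~\ref{product_section} proves Theorem~\ref{product_theorem}. Section~\ref{shift_section} proves Theorem~\ref{boundary_theorem} independently. We end with two questions.

\section{Finite orbits and the coefficients of $\Delta_L$}\label{orbit_section}

Let $\alpha$ be as in Theorem~\ref{product_theorem}. A point whose orbit has size~$r$ is fixed by a subgroup of index~$r$. There are finitely many such subgroups, each with finitely many fixed points, so there are finitely many orbits of size~$r$. Hence the product~(\ref{product}) is well defined in $\mathbb{Q}[[z]]$. Likewise, the sums in the next section have finitely many terms of each degree and may be rearranged freely.

Next, multiplying~(\ref{delta}) by $\zeta(s+1)$ and comparing coefficients of $n^{-s}$ restates the definition of $b_L$ as
\begin{equation}\label{convolution}
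\frac{a_L(n)}{n}=\sum_{dk=n}\frac{b_L(d)}{k}.
\end{equation}

\section{The product formula}\label{product_section}

\begin{proof}[Proof of Theorem~\ref{product_theorem}]
By definition, $\log\zeta_\alpha(z)$ is the sum of $z^{[L]}/[L]$ over all pairs $(x,L)\in X\times\mathcal{L}_G$ with $L\leqslant\stab(x)$. In such a pair $x$ has a finite orbit~$Y$, and $[L]=|Y|n$, where $n$ is the index of $L$ in $\stab(x)$. For given $Y$ and~$n$ there are $|Y|$ choices of~$x$, and then $a_{L(Y)}(n)$ choices of~$L$, because $\stab(x)$ is conjugate to $L(Y)$. Together with~(\ref{convolution}), this gives
\begin{align*}
\log\zeta_\alpha(z)
&=\sum_Y\sum_{n\geqslant 1}|Y|\,a_{L(Y)}(n)\,\frac{z^{|Y|n}}{|Y|n}\\
&=\sum_Y\sum_{d\geqslant 1}b_{L(Y)}(d)\sum_{k\geqslant 1}\frac{z^{|Y|dk}}{k}\\
&=-\sum_Y\sum_{d\geqslant 1}b_{L(Y)}(d)\log(1-z^{|Y|d}).
\end{align*}
Exponentiating proves~(\ref{product}). If the exponents are integers, then each factor is an integer power of a unit of $\mathbb{Z}[[z]]$, so the product lies in $\mathbb{Z}[[z]]$.
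\end{proof}

\section{Full shifts and natural boundaries}\label{shift_section}

A polycyclic-by-finite group has a subgroup of finite index with a finite subnormal series whose factors are all infinite cyclic. The number of factors is the \emph{Hirsch length}.

Write $c_G(m)$ for the number of subgroups of index~$m$ in~$G$ that admit a homomorphism onto~$\mathbb{Z}$. Our substitute for Shalev's theorem is the following lemma, which uses the standard description of the complements in an extension with infinite cyclic quotient.

\begin{lemma}\label{unbounded_lemma}
If $G$ is polycyclic-by-finite of Hirsch length at least~$2$, then $c_G$ is unbounded. In particular, so is $a_G$.
\end{lemma}

\begin{proof}
The top two terms of the subnormal series are groups $N\lhd H$ such that $H\in\mathcal{L}_G$, the quotient $H/N$ is infinite cyclic, and $N$ is finitely generated and maps onto~$\mathbb{Z}$. Let $Nt$ generate $H/N$.

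Given $r\geqslant 1$, the subgroups of index~$r$ in~$N$ form a finite non-empty family. Their intersection~$U$ has finite index $q\geqslant r$ in~$N$ and is characteristic in~$N$, so it is normal in~$H$. For $v\in N$, the subgroup $K_v=U\langle vt\rangle$ maps onto $H/N\cong\mathbb{Z}$ and meets $N$ in~$U$. Its index in~$H$ is therefore~$q$. Since $K_v\cap Nt=Uvt$, distinct cosets $Uv$ give distinct subgroups. Thus $c_G(q[H])\geqslant q\geqslant r$.
\end{proof}

The next lemma is needed only to remove the integrality hypothesis; see Remarks~\ref{final_remarks}(\ref{shortcut}). The pairs counted in its proof are those used by Mednykh~\cite{Mednykh} to enumerate conjugacy classes of subgroups. For $m=1$, compare Krattenthaler and M\"uller~\cite[Prop.~14]{KM}.

\begin{lemma}\label{congruence_lemma}
Let $G$ be finitely generated and fix $m\geqslant 1$. For all sufficiently large primes~$p$,
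\[
a_G(mp)\equiv c_G(m)\pmod p.
\]
\end{lemma}

\begin{proof}
There are finitely many subgroups $K$ of index~$m$, and the abelianization of each has the form $\mathbb{Z}^{d(K)}\times T_K$ with $T_K$ finite. Take $p$ greater than $m$ and every $|T_K|$. We count, modulo~$p$, the pairs $L\lhd K$ with $[K]=m$ and $[K:L]=p$.

A given $K$ occurs in $(p^{d(K)}-1)/(p-1)$ pairs. This number is $0$ if $d(K)=0$, and is congruent to~$1$ otherwise. So the total is congruent to $c_G(m)$.

A given $L$ of index~$mp$ occurs once for each subgroup of order~$p$ in $W=N_G(L)/L$, where $N_G(L)$ is the normalizer. The order of $W$ divides $mp$, and $p>m$. By Sylow's theorem, $L$ therefore occurs exactly once if $p$ divides~$|W|$. The remaining $L$ do not occur, but they fall into conjugacy classes whose sizes $mp/|W|$ are multiples of~$p$. So the total is also congruent to $a_G(mp)$.
\end{proof}

We use the following classical result~\cite{Carlson}, for which see also~\cite[Ch.~11]{Remmert}.

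\begin{polyacarlson}
Let $f\in\mathbb{Z}[[z]]$ have radius of convergence~$1$. Then either the unit circle is a natural boundary for~$f$, or $f(z)=R(z)/(1-z^M)^k$ for some $R\in\mathbb{Z}[z]$ and positive integers $M,k$.
\end{polyacarlson}

\begin{proof}[Proof of Theorem~\ref{boundary_theorem}]
The full shift is the action of $G$ on $\mathcal{A}^G$ by translation. A point is fixed by~$L$ exactly when it is constant on each coset~$Lg$, so $\nfix_{\sigma(G)}(L)=A^{[L]}$, where $A=|\mathcal{A}|$. Hence
\[
z\frac{\zeta_{\sigma(G)}'(z)}{\zeta_{\sigma(G)}(z)}=f(Az),
\quad\text{where}\quad
f(z)=\sum_{n\geqslant 1}a_G(n)z^n.
\]
The integers $a_G(n)$ grow at most polynomially and are unbounded by Lemma~\ref{unbounded_lemma}. Thus $f$ has radius of convergence~$1$, and $\zeta_{\sigma(G)}$ converges for $|z|<A^{-1}$. A continuation of $\zeta_{\sigma(G)}$ across an arc would also continue $f(Az)$, except at isolated points. So it suffices to show that the unit circle is a natural boundary for~$f$.

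If it is not, then $f(z)=R(z)/(1-z^M)^k$. The binomial series shows that, for large~$n$ in each residue class modulo~$M$, the coefficient $a_G(n)$ is a polynomial in~$n$ over~$\mathbb{Q}$. Clearing denominators, we obtain an integer $D\geqslant 1$ and $Q_1,\dots,Q_M\in\mathbb{Z}[x]$ such that
\[
Da_G(n)=Q_j(n)\quad\text{for all large } n\equiv j\pmod M.
\]
Fix $m$. By Lemma~\ref{congruence_lemma}, for each large prime~$p$ there is a $j$ with
\[
Dc_G(m)\equiv Da_G(mp)=Q_j(mp)\equiv Q_j(0)\pmod p.
\]
The integer $\prod_{j=1}^M(Dc_G(m)-Q_j(0))$ is thus divisible by every large prime, so it is zero. As $m$ was arbitrary, $c_G$ takes at most $M$ values, contradicting Lemma~\ref{unbounded_lemma}.
\end{proof}

\begin{remarks}\label{final_remarks}
\noindent
\begin{enumerate}
\item\label{shortcut}
For the statement in~\cite{Miles}, Lemma~\ref{congruence_lemma} can be omitted. Indeed,~(\ref{convolution}) says that $a_G(n)=\sum_{d\mid n}d\,b_G(d)$. If the $b_G(d)$ are integers, then $a_G(mp)\equiv a_G(m)\pmod p$ for primes $p>m$, and the proof applies with $a_G$ in place of~$c_G$.
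\item
The device of reducing a supposed closed formula modulo all large primes appears in the proof of~\cite[Th.~4]{BMW}.
\item
Gordon and Rodriguez-Villegas~\cite[Sec.~5]{GRV} proved that the $b_G(n)$ are integers when $G$ has infinite abelianization. If the abelianization is finite, then $c_G(1)=0$, and Lemma~\ref{congruence_lemma} shows that $b_G(p)=(a_G(p)-1)/p$ is not an integer for large primes~$p$. So the groups covered by Theorem~\ref{boundary_theorem} but not by~\cite[Th.~1.2]{Miles} are exactly those with finite abelianization. An example is the planar symmetry group $\mathbf{p2}=\mathbb{Z}^2\rtimes\{\pm1\}$.
\end{enumerate}
\end{remarks}

\section{Concluding Questions}

\noindent
\begin{enumerate}
\item
The proof of Theorem~\ref{boundary_theorem} works for every finitely generated PSG group with $c_G$ unbounded. Among residually finite groups that are not polycyclic-by-finite, which finitely generated PSG groups have this property?
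\item
Miles also obtains natural boundaries for actions with subexponentially many periodic points~\cite[Prop.~2.6]{Miles}, assuming that $\zeta_\alpha\in\mathbb{Z}[[z]]$. Shalev's theorem serves there only to show that $a_G$ is unbounded, so Lemma~\ref{unbounded_lemma} can again replace it. Can the integrality hypothesis be removed from that result as well?
\end{enumerate}

\end{document}
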